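\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{restate}[1]{\def\thetheorem{\ref{#1}}\begin{theorem}}{\end{theorem}\addtocounter{theorem}{-1}}
\DeclareMathOperator{\pw}{pw}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}

\title{\textbf{Anagram-free Colouring of Minor-closed Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An anagram is a word whose second half is a rearrangement of its first half. A vertex colouring of a graph is anagram-free if no path spells an anagram. We determine, for every minor-closed class, how the number of colours required grows with the number $n$ of vertices. There are five possibilities: $\Theta(1)$, $\Theta(\log\log n)$, $(\log n)^{1-o(1)}$, $n^{1/2-o(1)}$ and $n$. For a proper class, the rate depends only on which of four families it contains: forests, ladders, crossed ladders and planar graphs. In particular, the $2\times n$ grid needs $\Theta(\log\log n)$ colours, where the previous bounds were $\omega(1)$ and $O(\log n)$. This grid needs the same order of colours to avoid $k$-anagrams for each fixed $k$, which answers a question of Wilson and Wood.
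\end{abstract}

\section{Introduction}

A word $W_1W_2$ is an \emph{anagram}, or \emph{abelian square}, if $W_1$ and $W_2$ are non-empty and contain each letter equally often. Answering a question of Erd\H{o}s, Ker\"anen \cite{Ker} found arbitrarily long words on four letters in which no block of consecutive letters is an anagram. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} proposed carrying this problem over to graphs. A vertex colouring of $G$ is \emph{anagram-free} if the colours along a path never form an anagram. The least number of colours in such a colouring is the \emph{anagram-free chromatic number} $\phi(G)$. Thus $\phi\leq 4$ on paths.

The study of $\phi$ began with Wilson and Wood \cite{WW} and Kam\v{c}ev, {\L}uczak and Sudakov \cite{KLS}, who showed that it is unbounded on trees and on graphs of maximum degree $3$. On the positive side, $\phi(T)\leq 4\pw(T)+1$ for every tree $T$, where $\pw$ denotes pathwidth \cite{WW}. Two further papers showed that this bound fails beyond trees. The \emph{ladder} $L_n$ is the $2\times n$ grid, and the \emph{crossed ladder} $X_n$ is obtained from it by adding both diagonals to every square; see Figure~\ref{fig:ladders}. Both graphs are planar, with pathwidth at most $2$ and $3$ respectively. Carmi, Dujmovi\'c and Morin \cite{CDM} proved that $\phi(X_n)\geq\log(n+1)$. Bazarghani, Carmi, Dujmovi\'c and Morin \cite{BCDM} then proved that $\phi(L_n)\to\infty$, by an argument that gives no explicit rate.

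These examples raise the general question of which structures force $\phi$ to be large, and how large. We answer it for minor-closed classes. Throughout, $\log$ has base $2$, $[n]:=\{1,\dots,n\}$, and $n\geq4$ in bounds involving $\log\log n$. Subscripts on $O$ and $\Theta$ list the parameters on which the constants depend.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85,line width=0.9pt]
\foreach \s in {0,7}{
  \draw (\s,0)--(\s+5,0) (\s,1)--(\s+5,1);
  \foreach \i in {0,...,5}{
    \draw (\s+\i,0)--(\s+\i,1);
    \fill (\s+\i,0) circle (2.5pt); \fill (\s+\i,1) circle (2.5pt);}}
\foreach \i in {7,...,11}{\draw (\i,0)--(\i+1,1) (\i,1)--(\i+1,0);}
\end{tikzpicture}
\caption{The ladder $L_6$ and the crossed ladder $X_6$.}\label{fig:ladders}
\end{figure}

\subsection{Bounding $\phi$ on minor-closed classes}

For a class $\GG$, let $\phi(\GG,n)$ be the maximum of $\phi(G)$ over all $G\in\GG$ with at most $n$ vertices. Our main result is the following.

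\begin{theorem}\label{thm:main}
Every minor-closed class $\GG$ satisfies exactly one of the following.
\begin{enumerate}[(a)]
\item $\GG$ excludes some forest and some ladder, and $\phi(\GG,n)$ is bounded.
\item $\GG$ contains all ladders but excludes some forest and some crossed ladder, and $\phi(\GG,n)=\Theta(\log\log n)$.
\item $\GG$ contains all forests or all crossed ladders but excludes some planar graph, and $\phi(\GG,n)$ is $\Omega(\log n/\log\log n)$ and $O(\log n)$.
\item $\GG$ contains all planar graphs but not all graphs, and $\phi(\GG,n)$ is $\Omega(\sqrt n/\log n)$ and $O(\sqrt n)$.
\item $\GG$ is the class of all graphs, and $\phi(\GG,n)=n$.
\end{enumerate}
\end{theorem}

So forests and ladders are the only obstructions to a bounded number of colours. Moreover, a class that needs more than $O(\log\log n)$ colours needs almost $\log n$ colours. The bounds in (c) and the upper bound in (d) are known \cite{WW,KLS,CDM}. We give a short proof of the lower bound in (d) to complete the list. The main work lies in (b), and in locating its borders with (a) and (c).

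\subsection{Bounding $\phi$ with given pathwidth}

The upper bounds in (a) and (b) come from the next theorem.

\begin{theorem}\label{thm:pw}
Let $G$ be an $n$-vertex graph with pathwidth less than $p$.
\begin{enumerate}[(i)]
\item If $G$ has no $L_m$ minor, then $\phi(G)=O(mp^3)$.
\item If $G$ has no $X_m$ minor, then $\phi(G)=O_{m,p}(\log\log n)$.
\end{enumerate}
\end{theorem}

Since $X_2=K_4$, part (ii) applies to outerplanar and series-parallel graphs of bounded pathwidth, and to all graphs of pathwidth $2$. Hence the worst case over $n$-vertex graphs of pathwidth $1$, $2$ and $3$ is respectively $\Theta(1)$, $\Theta(\log\log n)$ and $\Theta(\log n)$.

Part (ii) rests on the following idea. If two disjoint paths cannot exchange sides, then one of them stays above the other for a long stretch. We construct a colouring of the integers in which every such stretch has a colour that it holds far more of than its surroundings do.

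\subsection{$k$-anagram-free colouring}

A \emph{$k$-anagram} is a word $W_1\cdots W_k$ in which the $W_i$ are non-empty rearrangements of one another. Forbidding $k$-anagrams on paths defines the parameter $\phi_k$, and $\phi_k\leq\phi_2=\phi$. Wilson and Wood \cite{WW} proved that $\phi_k$ is unbounded on graphs of maximum degree $k+1$. They asked whether a single degree bound works for all $k$. Degree $3$ does, even for outerplanar graphs of pathwidth $2$.

\begin{theorem}\label{thm:ladder}
For every $k\geq2$, $\phi_k(L_n)=\Theta_k(\log\log n)$.
\end{theorem}

In particular, the rates in Theorem~\ref{thm:main}(a) and (b) hold for every $\phi_k$.

\section{Lower Bounds}\label{sec:lower}

The \emph{colour vector} of a set of vertices records how many of them have each colour. A path is a $k$-anagram exactly when it splits into $k$ non-empty subpaths with the same colour vector.

\subsection{Ladders}

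As in \cite{BCDM}, we find consecutive stretches of the ladder with nearly equal colour statistics, and then remove the differences by rerouting a path. The new step is to treat the rerouting as a flow problem on the set of colours. This requires only constant relative accuracy across each cut, and few cuts can be very sparse. We use two standard results.

\begin{lemma}[Haxell \cite{Hax}]\label{lem:haxell}
Given disjoint sets of $2\Delta$ vertices in a graph of maximum degree at most $\Delta$, where $\Delta\geq1$, some independent set contains exactly one vertex from each.
\end{lemma}

\begin{lemma}[Gale \cite{Gale}]\label{lem:gale}
Let $\delta$ be an integer function with sum $0$ on the vertices of a directed multigraph. Suppose that at least $\sum_{v\in S}\delta(v)$ arcs leave each vertex set $S$. Then there is a set of arcs in which every vertex $v$ has outdegree minus indegree equal to $\delta(v)$.
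\end{lemma}

\begin{theorem}\label{thm:ladderlower}
There is an absolute constant $C$ such that $\phi_k(L_n)\geq \log\log n/(C\log k)$ for all $k\geq2$.
\end{theorem}

\begin{proof}
Name the vertices in column $i$ as $u_i,v_i$, so that the edges are $u_iv_i$, $u_iv_{i+1}$ and $v_iu_{i+1}$. A colouring is \emph{split} if no colour appears on both a $u$-vertex and a $v$-vertex. Let $A:=A_0k^2$ for a large absolute integer $A_0$, and let $N_c:=2^{A^c}$. We prove by induction on $c\geq1$ that every split colouring of $L_{N_c}$ with at most $c$ colours contains a $k$-anagram. This suffices: a $k$-anagram-free $c$-colouring of $L_n$ refines to a split one with at most $2c$ colours, so $n<N_{2c}$.

The case $c=1$ is vacuous. Let $c\geq2$ and suppose that some split colouring of $L_{N_c}$ with at most $c$ colours is $k$-anagram-free. By induction,
\begin{equation}\label{eq:ind}
\text{any $N_{c-i}$ consecutive columns use more than $c-i$ colours}\qquad(1\leq i\leq c-1).
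\end{equation}
In particular exactly $c$ colours are used. Let $\XX$ and $\YY$ be the sets of colours on the $v$-vertices and the $u$-vertices. Write $x_i$ for the colour of $v_i$ and $y_i$ for the colour of $u_{i+1}$.

Start with the path $u_1v_1u_2v_2\cdots$. At each \emph{position} $i\in[N_c-2]$ there are two \emph{moves}.
\begin{itemize}
\item The \emph{short} move replaces $u_iv_iu_{i+1}v_{i+1}$ by $u_iv_{i+1}$. Its \emph{type} is $(x_i,y_i)$.
\item The \emph{long} move replaces $u_iv_iu_{i+1}v_{i+1}u_{i+2}v_{i+2}$ by $u_iv_{i+1}u_{i+1}v_{i+2}$. Its type is $(x_i,y_{i+1})$.
\end{itemize}
A move removes two vertices from the path, and its type lists their colours. There are at most $c^2/4$ types. Moves whose positions pairwise differ by at least $3$ can be made simultaneously.

For $S\subseteq\XX\cup\YY$, let $\sigma_S(x,y):=\mathbf 1_S(x)-\mathbf 1_S(y)$. For an interval $I$ of positions, let
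\[
a_S(I):=\sum_{i\in I}\sigma_S(x_i,y_i),\qquad a'_S(I):=\sum_{i\in I}\sigma_S(x_i,y_{i+1}),
\]
and let $m_S(I)$ count the moves at positions in $I$ whose type has $\sigma_S\neq0$. Thus $|a_S(I)|$ and $|a'_S(I)|$ are at most $m_S(I)\leq2|I|$. Call $S$ \emph{proper} if it is neither $\emptyset$ nor $\XX\cup\YY$. Put $\ell:=200c^4N_{c-1}$ and $\eps:=10^{-3}$.

\begin{claim}\label{cl:cuts}
If $|I|\geq\ell$ and $1\leq i\leq c-1$, then at most $2^i$ sets $S$, counting the two improper ones, satisfy $m_S(I)<|I|/(c^2N_{c-i})$.
\end{claim}

\begin{proof}
Let $N:=N_{c-i}$. Call a type \emph{heavy} if at least $|I|/(c^2N)$ moves at positions in $I$ have that type. Let $\Gamma$ be the graph on $\XX\cup\YY$ whose edges are the heavy types. Fewer than $|I|/(4N)$ moves in $I$ are not heavy, while $I$ contains at least $|I|/(4N)$ disjoint runs of $N+1$ positions. So all moves in some run $s,\dots,s+N$ are heavy. Then $y_sx_sy_{s+1}x_{s+1}\cdots y_{s+N}x_{s+N}$ is a walk in $\Gamma$, and it includes every colour in columns $s+1,\dots,s+N$. By \eqref{eq:ind}, some component of $\Gamma$ has more than $c-i$ vertices. Hence $\Gamma$ has at most $i$ components. Every set $S$ with $m_S(I)<|I|/(c^2N)$ is a union of components.
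\end{proof}

\begin{claim}\label{cl:balanced}
Some interval $I$ splits into consecutive intervals $I_1,\dots,I_k$ of equal length with the following property. For every proper $S$ and every $j$, the number $\mu_S:=m_S(I)/k$ satisfies $\mu_S\geq200c^2$ and
\[
m_S(I_j)\geq(1-\eps)\mu_S,\qquad |a_S(I_j)-a_S(I_1)|\leq10\eps\mu_S,\qquad |a'_S(I_j)-a'_S(I_1)|\leq10\eps\mu_S.
\]
\end{claim}

\begin{proof}
Let $\psi$ range over the functions $m_S$, $2m_S+a_S$ and $2m_S+a'_S$ with $S$ proper. Each is additive over disjoint intervals and lies between $m_S$ and $3m_S$. For $|I|\geq\ell$, each $\psi(I)$ is positive by Claim~\ref{cl:cuts} with $i=1$, and we define
\[
\Phi(I):=\sum_\psi\ln\frac{6|I|}{\psi(I)}\geq0.
\]
Number the proper sets $3,4,\dots,2^c$ in increasing order of $m_S(I)$. By Claim~\ref{cl:cuts}, those with numbers in $(2^i,2^{i+1}]$ have $m_S(I)\geq|I|/(c^2N_{c-i})$. Since $A\geq4$, there is an absolute constant $C_0$ such that
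\begin{equation}\label{eq:pot}
\Phi(I)\leq3\sum_{i=1}^{c-1}2^i\ln(6c^2N_{c-i})\leq3\cdot2^c\ln(6c^2)+12A^{c-1}\leq C_0A^{c-1}.
\end{equation}

Suppose $I$ splits into $k$ intervals $I_j$ of equal length at least $\ell$, and put $z_{\psi,j}:=k\psi(I_j)/\psi(I)$. Call $I$ \emph{balanced} if $|z_{\psi,j}-1|\leq\eps$ for all $\psi$ and $j$. For each $\psi$ the numbers $z_{\psi,j}$ have mean $1$, so
\[
\sum_j\bigl(\Phi(I_j)-\Phi(I)\bigr)=\sum_{\psi,j}(z_{\psi,j}-1-\ln z_{\psi,j}).
\]
Each term on the right is non-negative. If $I$ is not balanced, then some term is at least $\eta:=\eps-\ln(1+\eps)>0$, and so $\Phi(I_j)\geq\Phi(I)+\eta/k$ for some $j$.

Let $T:=\lceil C_0kA^{c-1}/\eta\rceil+1$. Then $\log(k^T\ell+2)=O(A^{c-1}k\log k)$ with an absolute constant, so $k^T\ell+2\leq N_c$ when $A_0$ is large. Start with an interval of $k^T\ell$ positions. While the current interval is not balanced, pass to a part on which $\Phi$ is larger by at least $\eta/k$. By \eqref{eq:pot} this cannot happen $T$ times. So we reach a balanced interval $I$ with $|I|\geq k\ell$.

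Claim~\ref{cl:cuts} with $i=1$ gives $\mu_S\geq200c^2$. Balance for $m_S$ gives $|m_S(I_j)-\mu_S|\leq\eps\mu_S$. Balance for $2m_S+a_S$ then gives $|a_S(I_j)-a_S(I)/k|\leq5\eps\mu_S$, and likewise for $a'_S$.
\end{proof}

Fix $I_1,\dots,I_k$ as in Claim~\ref{cl:balanced}. Let $P_j$ be the subpath formed by the vertices $v_i,u_{i+1}$ with $i\in I_j$, and let $h_j$ be its colour vector. Discard the long move at the last position of each $I_j$. Each remaining move in $I_j$ then removes and reorders vertices of $P_j$ only. Let $n_j(x,y)$ be the number of these moves that have type $(x,y)$.

Join two moves when their positions differ by at most $2$. This graph has maximum degree at most $9$. Group the moves in each $I_j$ of each type into sets of $18$, ignoring remainders, and apply Lemma~\ref{lem:haxell}. We obtain sets $E_j$ of moves in $I_j$, with $\lfloor n_j(x,y)/18\rfloor$ of each type $(x,y)$, such that all moves in $E_1\cup\dots\cup E_k$ can be made simultaneously.

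Choose $F_1\subseteq E_1$ with $\lfloor n_1(x,y)/36\rfloor$ moves of each type, and let $g$ be the colour vector of the vertices that it removes. For each $j\geq2$ we seek $F_j\subseteq E_j$ that removes the colour vector $d_j:=h_j-h_1+g$. Regard a move in $E_j$ of type $(x,y)$ as an arc from $x$ to $y$. Put $\delta:=d_j$ on $\XX$ and $\delta:=-d_j$ on $\YY$, so that $\delta$ has sum $0$. For proper $S$, Claim~\ref{cl:balanced} gives
\[
\sum_{v\in S}\delta(v)\leq a_S(I_j)-a_S(I_1)+\frac{a_S(I_1)+a'_S(I_1)}{36}+c^2
\leq\frac{a_S(I_j)+a'_S(I_j)}{36}+11\eps\mu_S+c^2.
\]
Here the term $c^2$ covers the rounding and the discarded move. Exactly $\frac12(m_S+a_S+a'_S)(I_j)$ moves at positions in $I_j$ have $\sigma_S=1$. So the number of arcs leaving $S$ is at least
\[
\frac{a_S(I_j)+a'_S(I_j)}{36}+\frac{(1-\eps)\mu_S}{36}-c^2.
\]
This exceeds the previous bound, since $\bigl((1-\eps)/36-11\eps\bigr)\mu_S>2c^2$. Lemma~\ref{lem:gale} therefore supplies $F_j$.

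After making all moves in $F_1\cup\dots\cup F_k$, the paths $P_1,\dots,P_k$ become consecutive subpaths of one path. Each has colour vector $h_1-g\neq0$. This $k$-anagram is the desired contradiction.
\end{proof}

\subsection{Planar graphs}

The next proof uses the pigeonhole principle on colour vectors, as do the lower bounds in \cite{WW,KLS}. The difficulty in the plane is to keep both halves of the anagram connected.

\begin{theorem}\label{thm:planar}
For every $m\geq2$ there is a planar graph $G$ with $32m^2$ vertices and $\phi(G)\geq m/(4\log(16m^2+1))$.
\end{theorem}

\begin{proof}
Let $o_1,\dots,o_4$ be the corners of a unit square in cyclic order, with indices modulo $4$. Fix radii $0.6<\rho_1<\dots<\rho_m<0.7$, and let $C_i(r)$ be the circle with centre $o_i$ and radius $\rho_r$. Circles with opposite centres are disjoint. Circles with adjacent centres cross twice: at an \emph{inner} crossing inside the square and at an \emph{outer} crossing outside it. Going around $C_i(r)$ we meet, in order:
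\begin{itemize}
\item the outer crossings with $C_{i-1}(m),\dots,C_{i-1}(1)$;
\item the inner crossings with $C_{i-1}(1),\dots,C_{i-1}(m)$;
\item the inner crossings with $C_{i+1}(m),\dots,C_{i+1}(1)$;
\item the outer crossings with $C_{i+1}(1),\dots,C_{i+1}(m)$.
\end{itemize}
The circles form a $4$-regular plane multigraph $H$ on the $8m^2$ crossings.

To form $G$, replace each vertex of $H$ by a $4$-cycle with one side facing each incident edge. Replace each edge of $H$ by two non-crossing edges joining the ends of the two sides that face it, and suppress parallel edges. If $U\subseteq V(H)$ is connected, then $G$ has a cycle through exactly the $4|U|$ vertices arising from $U$. To see this, start with the $4$-cycles and, for each edge of a spanning tree of $H[U]$, exchange the two facing sides for the two joining edges.

Colour $G$ with $c$ colours, where $c\log(16m^2+1)<m/4$. The \emph{vector} of $U\subseteq V(H)$ is the colour vector of the vertices arising from it. It suffices to find disjoint, adjacent, connected sets $U^+,U^-\subseteq V(H)$ with the same vector, since their two cycles can then be joined into an anagram.

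Choose $r_1,\dots,r_4\in[m]$ independently and uniformly at random. For odd $i$, let $Q_i(r)$ consist of all inner crossings on $C_i(r)$, together with its outer crossings with the circles $C_j(s)$ for $j=i\pm1$ and $s<r_j$. For even $i$, define $Q_i(r)$ in the same way with `inner' and `outer' exchanged. By the order listed above, $Q_i(r)$ is a path, and the next vertices of $C_i(r)$ beyond its two ends lie on $Q_{i-1}(r_{i-1})$ and $Q_{i+1}(r_{i+1})$. Also, the paths $Q_i(r)$ with $r\geq r_i$ are pairwise disjoint. Indeed, if $i$ is odd, $j$ is even, $r\geq r_i$ and $s\geq r_j$, then the outer crossing of $C_i(r)$ and $C_j(s)$ is not on $Q_i(r)$, and the inner crossing is not on $Q_j(s)$.

Let $z_i(r)$ be the vector of $Q_i(r)$. Call $r$ \emph{bad for $i$} if $z_i(r)$ is not a combination of the vectors $z_i(s)$, $s>r$, with coefficients in $\{-1,0,1\}$. Distinct sets of bad indices give distinct sums of vectors; otherwise the least element of their symmetric difference would not be bad. These sums have entries in $\{0,\dots,16m^2\}$, so fewer than $m/4$ indices are bad for $i$. The bad indices for $i$ depend only on $r_{i-1}$ and $r_{i+1}$. Hence with positive probability no $r_i$ is bad for $i$. Fix such a choice.

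For each $i$ we now have a relation $\sum_{s\geq r_i}e_{i,s}z_i(s)=0$ with $e_{i,s}\in\{-1,0,1\}$. We may take $e_{i,r_i}=1$ for $i=1,2$ and $e_{i,r_i}=-1$ for $i=3,4$. Let $U^+$ and $U^-$ be the unions of the paths $Q_i(s)$ with coefficient $1$ and $-1$ respectively. They are disjoint and have the same vector. Each $Q_i(s)$ is adjacent to both of the connected sets $Q_1(r_1)\cup Q_2(r_2)$ and $Q_3(r_3)\cup Q_4(r_4)$. So $U^+$ and $U^-$ are connected and adjacent.
\end{proof}

\section{Upper bounds for $\phi$ with given pathwidth}\label{sec:upper}

Note that $\phi$ is monotone under subgraphs and equals its maximum over components. Also $\phi(G)\leq\phi(G-Z)+|Z|$, since each vertex of $Z$ can be given its own colour.

A \emph{path decomposition} of $G$ is a sequence of \emph{bags} $B_1,\dots,B_N\subseteq V(G)$ such that each vertex lies in a non-empty interval of bags and each edge lies within some bag. Pathwidth less than $p$ means that there is one with bags of size at most $p$. We often use that the bags meeting a connected subgraph form an interval.

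\subsection{Colouring layers}

The following colouring of the integers is the source of the bound $\log\log n$. A bounded number of colours serves all interval lengths from $M$ up to about $M^2$. The density of each colour varies from place to place according to the digits of the position.

\begin{lemma}\label{lem:intervals}
For every integer $K\geq1$ there is a colouring of $[n]$ with $O_K(\log\log n)$ colours that has the following property. For all non-empty intervals $J\subseteq I\subseteq[n]$ with $|I|\leq K|J|$, some colour occurs in $J$ more than $K$ times as often as in $I\setminus J$.
\end{lemma}

\begin{proof}
Let $b:=7K$ and $\beta:=b^2$. The \emph{$s$-block with index $y\geq0$} is $\{b^sy,\dots,b^s(y+1)-1\}$. For each $T\in\{1,2,4,\dots\}$, call the eight integers in $\{8T,10T,12T,14T\}+\{0,1\}$ \emph{levels of span $T$}. They lie in $[8T,16T)$. Every integer $s\geq8$ equals $m+2t$ for some level $m$, of span $T$ say, and some $0\leq t<T$. We use only the $O(\log\log n)$ levels with $b^m\leq n$.

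Let $\nu_d(y,u)$ be the number of digits equal to $d$ among the last $u$ digits of $y$ in base $\beta$, padded with leading zeros. We colour the non-negative integers, treating the levels in increasing order. For a level $m$ of span $T$, each digit $d$ and each $y$, give the colour $(m,d)$ to exactly $\beta^{2\nu_d(y,T)}$ uncoloured integers in the $m$-block with index $y$. Level $m$ uses at most $\beta^{2T+1}\leq b^{m/2+2}$ integers of each $m$-block. Since $\sum_{m\geq8}b^{2-m/2}<1$, there is always room. Give all remaining integers one further colour. Summing over the last $t$ digits shows that, for $0\leq t<T$, the $(m+2t)$-block with index $y$ contains exactly
\begin{equation}\label{eq:count}
(\beta^2+\beta-1)^t\,\beta^{2\nu_d(y,T-t)}
\end{equation}
integers of colour $(m,d)$.

Suppose first that $|J|\geq6b^8$. Take $s$ maximal with $6b^s\leq|J|$, and write $s=m+2t$ as above. Then $J$ contains five whole $s$-blocks. Since $|I|<6Kb^{s+1}$, the interval $I$ meets at most $6Kb+1\leq\beta$ of the $s$-blocks. So their indices $y$ have distinct last digits, and $\lfloor y/\beta\rfloor\in\{v,v+1\}$ for some $v$.

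Passing from $v$ to $v+1$ turns some digits $\beta-1$ into $0$ and one digit $e$ into $e+1$. The index of one of the five blocks in $J$ has last digit $d\notin\{0,\beta-1,e,e+1\}$. For this digit, $\nu_d(v,T-t-1)=\nu_d(v+1,T-t-1)$. By \eqref{eq:count}, there is $w>0$ such that this block contains $\beta^2w$ integers of colour $(m,d)$, while every other $s$-block meeting $I$ contains $w$. Since $\beta^2>K\beta$, the colour $(m,d)$ has the required property.

Finally, refine the colouring by residue modulo $6Kb^8$. If a colour has the required property for $(I,J)$, then so does one of its parts. If $|J|<6b^8$, then the elements of $I$ now have distinct colours, and any colour in $J$ will do.
\end{proof}

Let $S_1,\dots,S_t$ be disjoint sets of vertices of $G$, each with a linear order. Given disjoint paths $P_1$ and $P_2$, we say that $P_h$ \emph{leads at $j$} if $S_j$ meets $P_1\cup P_2$ and the first vertex of $S_j$ in $P_1\cup P_2$ lies on $P_h$. We call $S_1,\dots,S_t$ \emph{flat layers} if:
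\begin{enumerate}[(F1)]
\item for every path $P$, the indices $j$ such that $P$ meets $S_j$ form an interval; and
\item there are no disjoint paths $P_1,P_2$ and indices $j_1<j_2<j_3<j_4$ such that $P_1$ leads at $j_1$ and $j_3$, and $P_2$ leads at $j_2$ and $j_4$.
\end{enumerate}
The columns of a ladder, each ordered from top to bottom, are the example to keep in mind.

\begin{lemma}\label{lem:layers}
If $S_1,\dots,S_t$ are flat layers of size at most $q$ in $G$, and $t\leq n$, then
\[\phi(G)\leq\phi\bigl(G-(S_1\cup\dots\cup S_t)\bigr)+O_q(\log\log n).\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the colouring from Lemma~\ref{lem:intervals} with $K:=3\cdot2^q$. Give the $r$-th vertex of $S_j$ the colour $(r,\kappa(j))$ and the weight $2^{q-r}$. Colour the rest of $G$ optimally with other colours.

Suppose that $P$ is an anagram with halves $P_1$ and $P_2$. Then $P$ meets some layer. Let $I$ be the interval given by (F1), and let $\xi_j$ be the weight of $P_1\cap S_j$ minus the weight of $P_2\cap S_j$. A colour determines the weight, so for every colour $\alpha$ of $\kappa$,
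\begin{equation}\label{eq:zero}
\sum_{j\in I,\ \kappa(j)=\alpha}\xi_j=0.
\end{equation}
For $j\in I$ we have $1\leq|\xi_j|<2^q$, and the sign of $\xi_j$ tells which half leads at $j$. By (F2) the sign changes at most twice, so it is constant on an interval $J\subseteq I$ with $|J|\geq|I|/3$. For the colour $\alpha$ given by Lemma~\ref{lem:intervals}, the terms of \eqref{eq:zero} with $j\in J$ outweigh all the others. This is a contradiction.
\end{proof}

\subsection{Graphs in which two paths cannot cross}

We find flat layers by means of the two paths theorem, in the form stated in \cite[Lemma~2]{FW}.

\begin{lemma}[Seymour \cite{Sey}, Thomassen \cite{Tho}]\label{lem:web}
Let $a,b,a',b'$ be distinct vertices of $G$ such that no $ab'$-path is disjoint from a $ba'$-path. Then $G$ is a spanning subgraph of a graph built as follows. Take a plane graph $H$ whose outer face is bounded by the cycle $abb'a'$ and whose inner faces are triangles. For each inner face, add a possibly empty clique of new vertices, each adjacent to the three vertices of that face.
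\end{lemma}

\begin{lemma}\label{lem:flat}
Let $G$ have at most $n$ vertices and a path decomposition $B_1,\dots,B_N$ with bags of size at most $p$. Let $a,b\in B_1$ and $a',b'\in B_N$ be distinct. Suppose that $G$ has an $aa'$-path $R$ disjoint from a $bb'$-path $R'$, but no $ab'$-path disjoint from a $ba'$-path. Call a subgraph \emph{thin} if it has at most $p-1$ vertices in each bag, and suppose that $\phi\leq F$ on thin subgraphs. Then $\phi(G)\leq F+O_p(\log\log n)$.
\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{lem:web}, and call the components of $G-V(H)$ \emph{pockets}. The neighbourhood $N(D)$ of a pocket $D$ lies in a triangle of $H$. If $R$ or $R'$ enters $D$, then it uses two vertices of $N(D)$. So $D$ misses one of these paths. Each of them meets every bag, and hence every pocket is thin.

Let $H_0$ be the spanning subgraph of $H$ in which two vertices are adjacent if they are adjacent in $G$ or both lie in $N(D)$ for some pocket $D$. The vertices of $H$ on a path of $G$, taken in order, form a path in $H_0$, called its \emph{trace}.

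For $x\in V(H)$, let $I_x$ be the interval of indices of bags that meet $x$ or a pocket adjacent to $x$. If $xy\in E(H_0)$ then $I_x\cap I_y\neq\emptyset$. Let $B_i^*:=\{x\in V(H):i\in I_x\}$. Then $|B_i^*|\leq3p$, and $B_i^*\neq\emptyset$ because $R$ meets $B_i$.

Let $i_1:=1$, and let $i_{j+1}$ be the least $i>i_j$ with $B^*_i\cap B^*_{i_j}=\emptyset$, for as long as one exists. This gives $i_1<\dots<i_t$. The sets $B^*_{i_j}$ are pairwise disjoint, so $t\leq n$. Put $i_j:=1$ for $j<1$ and $i_j:=N+1$ for $j>t$. By construction, for each $j\in[t]$ there is a vertex $x_j$ with
\begin{equation}\label{eq:cover}
[i_j,i_{j+1})\subseteq I_{x_j}.
\end{equation}

\medskip\noindent\emph{The layers.}
Let $\lambda(x):=\min I_x$. Regard the closed disc bounded by $abb'a'$ as a union of Euclidean triangles, one for each inner face of $H$, and extend $\lambda$ affinely over each. For $j\in[t-1]$ we have $\lambda(a)=\lambda(b)=1\leq i_j$. We also have $\lambda(a'),\lambda(b')>i_j$, since $B_N^*$ is disjoint from $B^*_{i_j}$.

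The level set $\lambda^{-1}(i_j+\frac12)$ avoids the vertices, and meets each triangle in at most one segment. It meets the boundary of the disc in exactly two points, one on $aa'$ and one on $bb'$. So it contains an arc $\gamma_j$ between these points, which we direct from $aa'$. The arcs $\gamma_1,\dots,\gamma_{t-1}$ are disjoint, and they start in this order along $aa'$. Call the side of $\gamma_j$ containing $a$ its \emph{left}, and the side containing $a'$ its \emph{right}.

If $\gamma_j$ meets an edge $xy$ of $H_0$, then we may name the ends so that $\lambda(x)\leq i_j<\lambda(y)$. Call $x$ the \emph{lower end}, and call the part of the edge from $\gamma_j$ to $x$ a \emph{spur}. Since $I_x$ meets $I_y$, we have $x\in B^*_{i_j}$. Let $S_j\subseteq B^*_{i_j}$ be the set of these lower ends, ordered by first appearance along $\gamma_j$. Let $\gamma_j^+$ be the union of $\gamma_j$ and its spurs. For $j\geq2$, each $x\in S_j$ lies outside $B^*_{i_{j-1}}$, so $\lambda(x)>i_{j-1}$. Thus $\lambda$ takes values in $[i_{j-1}+1,i_j+\frac12]$ on $\gamma_j^+$, and the connected sets $\gamma_j^+$ are pairwise disjoint. By the definition of $S_j$,
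\begin{equation}\label{eq:sep}
\text{every path of $G$ between vertices of $H$ on opposite sides of $\gamma_j$ meets $S_j$.}
\end{equation}

We check that $S_1,\dots,S_{t-1}$ are flat layers. If $j<l<j'$, then $\gamma_j^+$ and $\gamma_{j'}^+$ lie on opposite sides of $\gamma_l$. So (F1) follows from \eqref{eq:sep}.

For (F2), suppose that $P_1$ leads at $j$, with first vertex $x$. Follow $\gamma_j$ until it first meets an edge of $H_0$ with lower end $x$, and then follow the spur to $x$. This gives an arc in $\gamma_j^+$ from $aa'$ to the trace of $P_1$. It avoids the trace of $P_2$, by the choice of $x$. The same holds with the two paths exchanged. A violation of (F2) would thus give two disjoint arcs in the disc whose ends alternate on its boundary, which is impossible.

\medskip\noindent\emph{The remainder.}
By Lemma~\ref{lem:layers}, it suffices to show that $\phi(C)\leq F+15$ for each component $C$ of $G-\bigcup_jS_j$. If $C$ has no vertex in $H$, then it lies in a pocket and is thin. Otherwise, by \eqref{eq:sep}, there is $j\in\{0,\dots,t-1\}$ such that the vertices of $C$ in $H$ lie to the right of $\gamma_l$ for $l\leq j$ and to the left of $\gamma_l$ for $l>j$.

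If $j\geq2$, follow $R$ from $a$ to its first vertex $z$ in $S_j$. This subpath misses $C$, by \eqref{eq:sep}. Since $\lambda(z)>i_{j-1}$, it meets every bag with index less than $i_{j-1}$. Similarly, if $j\leq t-2$, then the subpath of $R$ from its last vertex in $S_{j+1}$ to $a'$ misses $C$ and meets every bag with index at least $i_{j+2}$. So in all cases, every bag with index outside $[i_{j-1},i_{j+2})$ has a vertex outside $C$.

For each $l\in\{j-1,j,j+1\}\cap[t]$, choose at most two pockets adjacent to $x_l$ that together with $x_l$ meet every bag with index in $I_{x_l}$. The pockets that reach furthest in the two directions will do. Let $Z$ consist of these vertices $x_l$ and the neighbourhoods of the chosen pockets, so $|Z|\leq15$. A component of $C-Z$ that meets a chosen pocket lies inside it, and is thin. By \eqref{eq:cover}, every other component of $C-Z$ misses a vertex of each bag, and is also thin. Hence $\phi(C)\leq F+15$.
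\end{proof}

\subsection{Excluding a ladder or a crossed ladder}

A path decomposition is \emph{linked} if for all $i\leq j$ there are $\min_{i\leq l\leq j}|B_l|$ disjoint paths from $B_i$ to $B_j$. Any run of consecutive bags is then a linked decomposition of the subgraph that it induces. The next lemma is a standard analogue of Thomas's theorem on tree decompositions; see \cite{Lag,Erde}. We include a proof of the form we need.

\begin{lemma}\label{lem:linked}
Every graph with pathwidth less than $p$ has a linked path decomposition with bags of size at most $p$.
\end{lemma}

\begin{proof}
Take two symbols $v^+,v^-$ for each vertex $v$. A set $D$ of symbols is \emph{closed} if $v^-\in D$ implies $u^+\in D$ for $u=v$ and for all neighbours $u$ of $v$. Let $B(D):=\{v:v^+\in D,\ v^-\notin D\}$ and $w(D):=|B(D)|$. Unions and intersections of closed sets are closed, and $w(D\cup D')+w(D\cap D')=w(D)+w(D')$ for closed $D,D'$.

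An ordering of the symbols in which every prefix $D_l$ is closed gives a path decomposition with bags $B(D_l)$. Some such ordering has all $w(D_l)\leq p$, since we can insert and remove vertices one at a time in a given decomposition. Among these orderings, choose one minimising $\sum_lw(D_l)$.

Suppose that it is not linked. By Menger's theorem, for some $i<j$ a set $Z$ with $|Z|<\min_{i\leq l\leq j}w(D_l)$ separates $B(D_i)$ from $B(D_j)$. Let $U$ be the set of vertices reachable from $B(D_i)\setminus Z$ in $G-Z$. The set $D^*:=\{v^+:v\in U\cup Z\}\cup\{v^-:v\in U\}$ is closed. Since $B(D_i)\subseteq U\cup Z$ and $U$ misses $B(D_j)$, we have $B((D^*\cup D_i)\cap D_j)\subseteq Z$.

So a closed set $D$ with $D_i\subseteq D\subseteq D_j$ that minimises $w$ satisfies $w(D)<w(D_l)$ for $i\leq l\leq j$. By minimality and the identity above, both $w(D_l\cap D)$ and $w(D_l\cup D)$ are at most $w(D_l)$. Reorder $D_j\setminus D_i$ by moving the symbols of $D$ to the front, keeping the order otherwise. For $i<l\leq j$, the symbol that ended the prefix $D_l$ now ends the prefix $D_l\cap D$ or $D_l\cup D$. One of the new prefixes is $D$. So no bag exceeds $p$ and the sum decreases, a contradiction.
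\end{proof}

\begin{lemma}[Fabila-Monroy and Wood {\cite[Lemma~7]{FW}}]\label{lem:K4}
Suppose that a cycle of $G$ contains $a,b,b',a'$ in this order, and that some $ab'$-path is disjoint from some $ba'$-path. Then $G$ has a $K_4$ minor with $a,b,a',b'$ in distinct branch sets.
\end{lemma}

We can now prove Theorem~\ref{thm:pw}. The use of Ker\"anen's words within an induction on pathwidth follows the treatment of trees in \cite{WW}. The structure of graphs with no long ladder minor was described by Huynh, Joret, Micek, Seweryn and Wollan \cite{HJMSW}; we argue directly so as to handle both parts at once.

\begin{restate}{thm:pw}
Let $G$ be an $n$-vertex graph with pathwidth less than $p$.
\begin{enumerate}[(i)]
\item If $G$ has no $L_m$ minor, then $\phi(G)=O(mp^3)$.
\item If $G$ has no $X_m$ minor, then $\phi(G)=O_{m,p}(\log\log n)$.
\end{enumerate}
\end{restate}

\begin{proof}
Consider graphs with at most $n$ vertices that have no $L_m$ minor in case (i), or no $X_m$ minor in case (ii). Let $f(p,r)$ be the maximum of $\phi$ over those with a linked path decomposition whose bags have sizes in $[r,p]$. Put $f(p,p+1):=0$ and $f(p):=f(p,0)$, so that $f(0)=0$. By Lemma~\ref{lem:linked}, $f(p)$ bounds $\phi$ on all such graphs of pathwidth less than $p$. Fix $p\geq1$ and a graph $G$ with a decomposition as in the definition of $f(p,r)$.

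If $r=0$, then each component of $G$ lies in a run of non-empty bags. So $f(p,0)\leq f(p,1)$.

If $r=1$, let $z_1,z_2,\dots$ be the distinct vertices that form a bag on their own, in order. Each $z_j$ separates the earlier ones from the later ones. So every path visits a consecutive run of these vertices, in order or in reverse. Colour them with an anagram-free word on four new colours \cite{Ker}. A path through one of them is not an anagram, since otherwise its subsequence of new colours would be one. Each remaining component lies in a run of bags of size at least $2$. So $f(p,1)\leq4+f(p,2)$.

Now let $2\leq r\leq p$. Put $E:=0$ in case (i), and let $E=O_p(\log\log n)$ be the additive term of Lemma~\ref{lem:flat} in case (ii). We show that
\begin{equation}\label{eq:rec}
f(p,r)\leq12mp+\max\{f(p,r+1),\ f(p-1)+E\}.
\end{equation}
Altogether this gives $f(p)\leq f(p-1)+12mp^2+4+E$, and the theorem follows.

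Let $T_1,\dots,T_t$ be the bags of size exactly $r$, in order. We may assume that there is at least one. For $i\leq j$, let $G_{i,j}$ be the subgraph induced by the bags from $T_i$ to $T_j$. There are $r$ disjoint paths from $T_1$ to $T_t$, and each contains exactly one vertex of each $T_i$. Fix two of them, $R$ and $R'$, meeting $T_i$ in $a_i$ and $b_i$ respectively. Since they meet each separator $T_i$ only once, their parts in $G_{i,j}$ are exactly the subpaths $R[a_i,a_j]$ and $R'[b_i,b_j]$. A \emph{rung} is a path from $R$ to $R'$ with no internal vertex on either. For $i<j$, call $G_{i,j}$ \emph{rich} if $T_i\cap T_j=\emptyset$ and
\begin{itemize}
\item in case (i), $G_{i,j}$ contains a rung;
\item in case (ii), $G_{i,j}$ contains an $a_ib_j$-path disjoint from a $b_ia_j$-path.
\end{itemize}
In both cases a rich subgraph contains a rung. Let $j_0:=1$, and let $j_{s+1}$ be the least $j$ such that $G_{j_s,j}$ is rich, for as long as one exists. This gives $j_0<\dots<j_u$.

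We claim that $u<6m$. Otherwise, the subgraphs $G_{j_s,j_{s+1}}$ with $s$ even include $3m$ pairwise disjoint rich subgraphs. In case (i), their rungs together with $R$ and $R'$ give an $L_m$ minor.

In case (ii), divide them into $m$ consecutive triples. In each triple, take a rung in the first subgraph with ends $a\in R$ and $b\in R'$, and a rung in the third with ends $a'\in R$ and $b'\in R'$. These rungs, $R[a,a']$ and $R'[b,b']$ form a cycle through $a,b,b',a'$ in this order. The two crossing paths in the second subgraph extend along $R$ and $R'$ to disjoint paths from $a$ to $b'$ and from $b$ to $a'$. By Lemma~\ref{lem:K4}, the union of the cycle and these paths has a $K_4$ minor with $a,b,a',b'$ in distinct branch sets. These unions are disjoint for different triples. Contracting the parts of $R$ and $R'$ between consecutive unions gives an $X_m$ minor. This proves the claim.

Delete $T_1$, $T_t$, and the bags $T_{j_s-1}$ and $T_{j_s}$ for $s\in[u]$. This removes at most $12mp$ vertices. Let $C$ be a remaining component. If $C$ lies in a run of bags of size greater than $r$, then $\phi(C)\leq f(p,r+1)$. Otherwise, $C$ lies between two consecutive deleted bags $T_i$ and $T_j$ with $j>i+1$. By the choice of the indices $j_s$, the subgraph $G_{i,j}$ is not rich.

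If $T_i\cap T_j\neq\emptyset$, then a deleted vertex lies in every bag from $T_i$ to $T_j$, so $\phi(C)\leq f(p-1)$. Suppose that $T_i\cap T_j=\emptyset$. In case (i), $C$ misses $R[a_i,a_j]$ or $R'[b_i,b_j]$. Each of these meets every bag from $T_i$ to $T_j$, so again $\phi(C)\leq f(p-1)$. In case (ii), Lemma~\ref{lem:flat} applies to $G_{i,j}$ and gives $\phi(C)\leq f(p-1)+E$. This proves \eqref{eq:rec}.
\end{proof}

\section{Minor-closed classes}

It remains to combine the bounds of Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
The lower bound is Theorem~\ref{thm:ladderlower}. Ladders have pathwidth at most $2$ and no $X_2$ minor, so $\phi_k(L_n)\leq\phi(L_n)=O(\log\log n)$ by Theorem~\ref{thm:pw}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Forests and crossed ladders are planar, and $L_m\subseteq X_m$. So the five conditions on $\GG$ are exhaustive and mutually exclusive. Robertson and Seymour proved that a minor-closed class has bounded pathwidth if it excludes a forest \cite{RS1}, and bounded treewidth if it excludes a planar graph \cite{RS5}.

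Case (a) therefore follows from Theorem~\ref{thm:pw}(i), and case (b) from Theorems~\ref{thm:pw}(ii) and~\ref{thm:ladderlower}.

In case (c), giving distinct new colours to a balanced separator of bounded size and recursing uses $O(\log n)$ colours. If $\GG$ contains all crossed ladders, then the lower bound follows from $\phi(X_n)\geq\log(n+1)$ \cite{CDM}. Otherwise $\GG$ contains all forests. Wilson and Wood \cite{WW} showed that $c$ colours do not suffice for the complete $d$-ary tree of height $h$ if $d^c\leq(d/c)^h$. For $c\geq2$, taking $d=c^2$ and $h=2c$ gives a tree with at most $2c^{4c}$ vertices and $\phi>c$. Hence $\phi(\GG,n)=\Omega(\log n/\log\log n)$.

In case (d), the lower bound is Theorem~\ref{thm:planar}. The upper bound is the result of Kam\v{c}ev, {\L}uczak and Sudakov \cite{KLS} that $\phi(G)\leq10h^{3/2}\sqrt n$ for every $n$-vertex graph $G$ excluding some $h$-vertex graph as a minor.

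Case (e) holds because $\phi(K_n)=n$.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:main} determines $\phi(\GG,n)$ up to a factor of $\log\log n$ in case (c) and $\log n$ in case (d). In case (c) the order is $\log n$ when $\GG$ contains all crossed ladders. Which other classes in (c) attain this order? Do planar graphs attain the order $\sqrt n$?

For $k\geq3$, our results show that a minor-closed class of bounded pathwidth has bounded $\phi_k$ if and only if it excludes a ladder. The assumption on pathwidth is no longer necessary for boundedness when $k\geq4$, since $\phi_4\leq4$ on trees \cite{WW}. What is the full list of obstructions? The same question can be asked for edge colouring.

\end{document}
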